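\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bX}{\mathbf X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\on}{^{\otimes n}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Exact Second-Order Asymptotics for Covert
Communication under Variational Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Zhou, and Li recently found the exact second-order asymptotics of covert
communication over binary-input discrete memoryless channels under a variational
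distance constraint. Their proof rests on a Fourier analysis of pulse-position
modulation, and takes its coding theorem and its converse from Tahmasbi and
Bloch. We give a short proof of the same theorem, converse included, in which the
only external result is the Berry--Esseen theorem. The transmitter uses all words
of a given weight. A second-moment calculation shows that the warden's output is
then within $O(n^{-1/2})$ of a product distribution, and this one estimate yields
both directions. The same argument recovers the known key length and also
determines the second-order term under the missed-detection criterion.
\end{abstract}

\begin{IEEEkeywords}
Covert communication, second-order asymptotics, variational distance,
constant-weight codes.
\end{IEEEkeywords}

\section{Introduction}
In covert communication, a message must reach its receiver while a warden remains
unsure whether anything was sent. Only about $\sqrt n$ bits can be delivered this
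way in $n$ channel uses. This square-root law was proved for Gaussian channels
in~\cite{Bash2013} and for binary symmetric channels in~\cite{Che2013}, and its
constant for discrete memoryless channels (DMCs) was found
in~\cite{Bloch2016,Wang2016}.

The next term has order $n^{1/4}$. Tahmasbi and Bloch~\cite{TB} studied it for
binary-input DMCs using pulse-position modulation (PPM)~\cite{BlochGuha2017}.
They determined it under KL divergence. Under variational distance and under
missed detection, they proved converse bounds and conjectured them to be tight.
Zhang, Zhou, and Li~\cite{ZZL} confirmed the conjecture for variational distance.
The obstacle is that the warden's log-likelihood ratio under PPM has only
$\Theta(\sqrt n)$ independent terms. The Berry--Esseen theorem then has error
$O(n^{-1/4})$, which costs order $n^{1/4}$ bits. The authors of~\cite{ZZL} reduce
the error to $O(n^{-1/2})$ by a change of measure, estimates of a characteristic
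function on four frequency bands, Gaussian smoothing, and an anti-concentration
bound. They then invoke the coding theorem and the converse of~\cite{TB}. We know
of no other proof.

This paper shows that the obstacle disappears with a different input
distribution. An i.i.d.\ Bernoulli input gives the warden $n$ independent
samples, so the Berry--Esseen error is $O(n^{-1/2})$ from the start. Its weight,
however, fluctuates by order $n^{1/4}$, and the receiver cannot afford the light
codewords. We therefore transmit a uniformly random word of fixed weight $\ell$,
and use the i.i.d.\ input only to analyze the warden. The probability of any
event at the warden has second differences $O(1/n)$ as a function of the weight.
Replacing $\ell$ by a binomial weight with mean $\ell$ and variance at most
$\ell$ thus changes that probability by $O(\ell/n)=O(n^{-1/2})$. The coding step
is simple as well: a key that permutes the coordinates makes every codeword
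exactly uniform, so no resolvability argument is needed.

The ingredients have precedents. Up to its constant, our comparison
(Lemma~\ref{lem:main}) is a special case of known approximations of generalized
multinomial distributions, due to Ehm~\cite{Ehm} for binary outputs and to
Roos~\cite{Roos2001,Roos2010} in general. Han and Niles-Weed~\cite{HNW} give
related chi-squared bounds. We prove the case we need directly. The code is built
by Feinstein's greedy method~\cite{Feinstein}, and random permutations are a
standard device (see, e.g., \cite{Ahlswede}). The converse keeps the plan
of~\cite{TB}, which is to find many light codewords and apply a
hypothesis-testing bound as in~\cite{PPV}; we equalize their weights by Shannon's
padding trick~\cite{Shannon}. Our contribution is to observe that this comparison
settles the covert problem, and to give the short proofs.

Section~\ref{sec:model} describes the model and the results.
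Section~\ref{sec:warden} analyzes the warden's output, Section~\ref{sec:coding}
proves the main theorem, and Section~\ref{sec:conclusion} concludes. The two
appendices contain supplements that the main theorem does not use.

\section{Model And Main Results}\label{sec:model}
\subsection{Notation}
Logarithms are natural, $\llbracket a,b\rrbracket\triangleq\{a,\ldots,b\}$, and
$[c]^+\triangleq\max\{c,0\}$. The weight of a binary word is its number of ones,
and $\be_i$ is the word whose only one is in position $i$. For distributions
$P,P'$ on a finite set, $\mathbb D(P\|P')$ is the KL divergence, and
\[
\V(P,P')\triangleq\frac12\sum_x|P(x)-P'(x)|=\max_{\cT}\{P(\cT)-P'(\cT)\},
\qquad
\chi_2(P\|P')\triangleq\sum_x\frac{(P(x)-P'(x))^2}{P'(x)}.
\]
Let $Q(x)$ be the probability that a standard Gaussian variable exceeds $x$. We
use the Berry--Esseen theorem~\cite[Sec.~XVI.5]{Feller} in the following form. If
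$\xi_1,\ldots,\xi_N$ are i.i.d.\ with mean $\mu$ and variance $v>0$, and
$|\xi_1-\mu|\le b$ almost surely, then for every real $t$,
\begin{equation}\label{eq:BE}
\left|\Pr\Big\{\sum_{i=1}^N\xi_i>t\Big\}
-Q\Big(\frac{t-N\mu}{\sqrt{Nv}}\Big)\right|\le\frac{3b}{\sqrt{Nv}}.
\end{equation}

\subsection{System Model}
The model and assumptions are those of~\cite{ZZL}. An input $x\in\{0,1\}$
produces an output with law $P_x$ on a finite set $\mathcal Y$ at the receiver,
and one with law $Q_x$ on a finite set $\mathcal Z$ at the warden. Both channels
are memoryless, so a word $\bx$ produces the laws
$P_{\bx}\triangleq\bigotimes_iP_{x_i}$ and
$Q_{\bx}\triangleq\bigotimes_iQ_{x_i}$. A silent transmitter sends only zeros.
Assume $P_1\ll P_0$, $Q_1\ll Q_0$, and $Q_1\ne Q_0$. After deleting outputs that
never occur, $P_0$ and $Q_0$ are strictly positive. Put
\[
D_P\triangleq\mathbb D(P_1\|P_0),\quad
V_P\triangleq\operatorname{Var}_{P_1}\Big[\log\frac{P_1(Y)}{P_0(Y)}\Big],\quad
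D_Q\triangleq\mathbb D(Q_1\|Q_0),\quad
\chi\triangleq\chi_2(Q_1\|Q_0)>0,
\]
and assume $D_P>0$ and $V_P>0$.

\begin{definition}
An $(M,K,n,\epsilon,\delta)_{\V}$ code assigns a word $\bx_{sw}\in\{0,1\}^n$ to
each key $s\in\llbracket1,K\rrbracket$ and message
$w\in\llbracket1,M\rrbracket$, and has a decoder
$\varphi:\mathcal Y^n\times\llbracket1,K\rrbracket\to\llbracket1,M\rrbracket$,
such that
\[
\max_{s,w}P_{\bx_{sw}}\{\by:\varphi(\by,s)\ne w\}\le\epsilon
\quad\text{and}\quad
\V(\widehat P,Q_0\on)\le\delta,
\quad\text{where }\widehat P\triangleq\frac1{MK}\sum_{s,w}Q_{\bx_{sw}}.
\]
We write $M_{\V}^*(n,\epsilon,\delta)$ for the largest $M$ for which such a code
exists with some $K$.
\end{definition}

\subsection{Constant-Weight Inputs}
Let $\cC_k$ be the set of words of length $n$ and weight $k$. A uniform input on
$\cC_k$ gives the warden the distribution
\[
R_k\triangleq\frac1{|\cC_k|}\sum_{\bx\in\cC_k}Q_{\bx}.
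\]
For a weight $\ell$, we always write $p\triangleq\ell/n$. An i.i.d.\
Bernoulli$(p)$ input produces $P_p\on$ and $Q_p\on$, where
$P_p\triangleq(1-p)P_0+pP_1$ and $Q_p\triangleq(1-p)Q_0+pQ_1$. Its weight $J$ is
Binomial$(n,p)$, and given $J$ it is uniform on $\cC_J$. The likelihood-ratio
test for this input is
\[
\cT_\ell\triangleq\{\bz:Q_p\on(\bz)>Q_0\on(\bz)\}.
\]

\subsection{Main Results And Discussions}
The first result computes the covertness of a constant-weight input.

\begin{theorem}[Variational distance for constant-weight inputs]\label{thm:warden}
Fix $0<c_0<c_1$. Uniformly over integers $\ell\in[c_0\sqrt n,c_1\sqrt n]$, both
$\V(R_\ell,Q_0\on)$ and $R_\ell(\cT_\ell)-Q_0\on(\cT_\ell)$ equal
\[
1-2Q\Big(\frac\ell2\sqrt{\frac\chi n}\Big)+O(n^{-1/2}).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:warden} takes the place of the PPM estimate
\cite[Theorem~1]{ZZL}, which we neither use nor reprove.
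\end{remark}

The second result is the main theorem of~\cite{ZZL} (Theorem~2 there).

\begin{theorem}[Exact second-order asymptotics]\label{thm:main}
Let $\epsilon,\delta\in(0,1)$ and $\Gamma\triangleq Q^{-1}(\frac{1-\delta}2)$.
Then
\begin{equation}\label{eq:main}
\log M_{\V}^*(n,\epsilon,\delta)
=\frac{2\Gamma D_P}{\sqrt\chi}\,n^{1/2}
-\sqrt{\frac{2\Gamma V_P}{\sqrt\chi}}\,Q^{-1}(\epsilon)\,n^{1/4}+O(\log n).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:key}
The theorem places no limit on the key, and our proof uses a long one.
Appendix~\ref{app:key} recovers the supplement in \cite[Remark~2]{ZZL}: the same
message size is achievable with
$\log K=\frac{2\Gamma}{\sqrt\chi}[D_Q-D_P]^+n^{1/2}+o(n^{1/2})$, and with $K=1$
if $D_Q<D_P$.
\end{remark}

\begin{remark}\label{rem:beta}
Fix $0<\alpha<\alpha+\delta<1$. The missed-detection criterion of~\cite{TB}
requires $\widehat P(\cT)\le\alpha+\delta$ for every $\cT$ with
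$Q_0\on(\cT)\le\alpha$. Its second-order term was left open in~\cite{TB,ZZL}.
Appendix~\ref{app:beta} shows that \eqref{eq:main} holds under this criterion
with $2\Gamma$ replaced by $Q^{-1}(\alpha)-Q^{-1}(\alpha+\delta)$.
\end{remark}

\section{Approximation Of The Warden's Output (Proof of
Theorem~\ref{thm:warden})}\label{sec:warden}
Let $A(z)\triangleq Q_1(z)/Q_0(z)-1$. This function is bounded, and under $Q_0$
it has mean $0$ and variance $\chi$. Changing a zero of the input to a one has a
simple effect:
\begin{equation}\label{eq:flip}
Q_{\bx+\be_i}(\bz)=(1+A(z_i))\,Q_{\bx}(\bz)\qquad\text{if }x_i=0.
\end{equation}

\subsection{Comparison With the I.I.D.\ Input}
\begin{lemma}\label{lem:main}
If $n\ge4$ and $\ell\le n/4$, then $\V(R_\ell,Q_p\on)\le(4\chi+8)\,\ell/n$.
\end{lemma}

\begin{IEEEproof}
Fix $\cT\subseteq\mathcal Z^n$. Put $g(k)\triangleq R_k(\cT)$ and
$\Delta(k)\triangleq g(k+1)-g(k)$. Since $Q_p\on(\cT)=\E[g(J)]$, we must compare
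$\E[g(J)]$ with $g(\ell)$.

\emph{1) Second differences.} Let $k\le n/2$. Draw $\bX$ uniformly from $\cC_k$,
and then draw two distinct zero positions $i,j$ of $\bX$ uniformly. By symmetry,
$\bX+\be_i$ and $\bX+\be_j$ are uniform on $\cC_{k+1}$, and $\bX+\be_i+\be_j$ is
uniform on $\cC_{k+2}$. By~\eqref{eq:flip},
\[
\big(Q_{\bX+\be_i+\be_j}-Q_{\bX+\be_i}-Q_{\bX+\be_j}+Q_{\bX}\big)(\bz)
=A(z_i)A(z_j)\,Q_{\bX}(\bz).
\]
Sum over $\bz\in\cT$ and average. With $\mathbf Z\sim Q_{\bX}$, this gives
\[
\Delta(k+1)-\Delta(k)=\E[\mathbf 1_{\cT}(\mathbf Z)\,U],\qquad
U\triangleq\binom{n-k}2^{-1}\sum_{i<j:\,X_i=X_j=0}A(Z_i)A(Z_j).
\]
Given $\bX$, the variables $A(Z_i)$ at the zero positions are independent with
mean $0$ and variance $\chi$. The terms of the sum are therefore orthogonal, and
each has second moment $\chi^2$. As $\binom{n-k}2\ge n^2/16$, we obtain
\begin{equation}\label{eq:second}
|\Delta(k+1)-\Delta(k)|\le\sqrt{\E[U^2]}
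=\chi\binom{n-k}2^{-1/2}\le\frac{4\chi}n.
\end{equation}

\emph{2) Averaging over the weight.} We claim that for every
$j\in\llbracket0,n\rrbracket$,
\begin{equation}\label{eq:taylor}
|g(j)-g(\ell)-(j-\ell)\Delta(\ell)|\le\frac{4\chi+8}n\,(j-\ell)^2.
\end{equation}
If $j\le n/2$, then by~\eqref{eq:second} each of the $|j-\ell|$ increments
$\Delta(k)$ between $\ell$ and $j$ is within $4\chi|j-\ell|/n$ of $\Delta(\ell)$,
and \eqref{eq:taylor} follows. If $j>n/2$, then $j-\ell\ge n/4\ge1$. Since
$0\le g\le1$, the left side is then at most $2(j-\ell)\le8(j-\ell)^2/n$.

Set $j=J$ in~\eqref{eq:taylor} and take expectations. The linear term vanishes
because $\E[J]=\ell$, and $\E[(J-\ell)^2]\le\ell$. Hence
$|\E[g(J)]-g(\ell)|\le(4\chi+8)\ell/n$.
\end{IEEEproof}

\subsection{Completion of the Proof of Theorem~\ref{thm:warden}}
Here $p=\Theta(n^{-1/2})$, and $\sigma\triangleq\ell\sqrt{\chi/n}=p\sqrt{n\chi}$
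is bounded away from $0$ and $\infty$. Since $Q_p=(1+pA)Q_0$, the log-likelihood
ratio of $Q_p\on$ to $Q_0\on$ is
\[
L(\bz)\triangleq\sum_{i=1}^n\log(1+pA(z_i)),
\qquad\text{and}\qquad\cT_\ell=\{L>0\}.
\]
Each summand equals $pA-p^2A^2/2+O(p^3)$. Its mean is thus $-p^2\chi/2+O(p^3)$
under $Q_0$ and $p^2\chi/2+O(p^3)$ under $Q_p$, and its variance is
$p^2\chi+O(p^3)$ under both. Note that $np^3=O(n^{-1/2})$ and that $Q(\cdot)$ is
Lipschitz. Applying~\eqref{eq:BE} with $b=O(p)$ gives, uniformly for bounded $t$,
\begin{equation}\label{eq:tails}
Q_0\on\{L>t\}=Q\Big(\frac t\sigma+\frac\sigma2\Big)+O(n^{-1/2}),\qquad
Q_p\on\{L>t\}=Q\Big(\frac t\sigma-\frac\sigma2\Big)+O(n^{-1/2}).
\end{equation}
At $t=0$ this yields
\[
\V(Q_p\on,Q_0\on)=Q_p\on(\cT_\ell)-Q_0\on(\cT_\ell)=1-2Q(\sigma/2)+O(n^{-1/2}).
\]
By Lemma~\ref{lem:main}, replacing $Q_p\on$ by $R_\ell$ changes each of the first
two expressions by $O(n^{-1/2})$. This proves Theorem~\ref{thm:warden}.

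\section{Derivation Of The Coding Asymptotics (Proof of
Theorem~\ref{thm:main})}\label{sec:coding}
Throughout this section $n$ is sufficiently large.

\subsection{Selection of Weights And Thresholds}
Put $\ell^*\triangleq2\Gamma\sqrt{n/\chi}$ and
$F(\ell)\triangleq\ell D_P-\sqrt{\ell V_P}\,Q^{-1}(\epsilon)$. Then
\eqref{eq:main} reads $\log M_{\V}^*=F(\ell^*)+O(\log n)$.

The main term in Theorem~\ref{thm:warden} equals $\delta$ at $\ell=\ell^*$, and
for $\ell$ between $\ell^*/2$ and $2\ell^*$ it increases with slope
$\Theta(n^{-1/2})$. So for a large enough integer constant $c$, the weights
$\ell_\pm\triangleq\lfloor\ell^*\rfloor\pm c$ satisfy
\begin{align}
\V(R_{\ell_-},Q_0\on)&\le\delta-n^{-1/2},\label{eq:low}\\
R_{\ell_+}(\cT_{\ell_+})-Q_0\on(\cT_{\ell_+})&\ge\delta+n^{-1/2}.\label{eq:high}
\end{align}

For a word $\bx$ of any length $N$ and weight $\ell$, define
\[
\imath_{\bx}(\by)\triangleq\log\frac{P_{\bx}(\by)}{P_0^{\otimes N}(\by)}
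=\sum_{i:x_i=1}\log\frac{P_1(y_i)}{P_0(y_i)}.
\]
Under $P_{\bx}$ this is a sum of $\ell$ bounded i.i.d.\ terms with mean $D_P$ and
variance $V_P$. By~\eqref{eq:BE}, uniformly in $u$,
\[
P_{\bx}\{\imath_{\bx}\le F(\ell)+u\}
=Q\Big(Q^{-1}(\epsilon)-\frac u{\sqrt{\ell V_P}}\Big)+O(\ell^{-1/2}).
\]
So for a large enough constant $c'$, the thresholds
$\gamma_\pm\triangleq F(\ell_\pm)\pm c'$ satisfy
\begin{align}
P_{\bx}\{\imath_{\bx}\le\gamma_-\}&\le\epsilon-1/n
\qquad\text{if $\bx$ has weight }\ell_-,\label{eq:rel-low}\\
P_{\bx}\{\imath_{\bx}\le\gamma_+\}&\ge\epsilon+1/n
\qquad\text{if $\bx$ has weight }\ell_+.\label{eq:rel-high}
\end{align}
Both thresholds equal $F(\ell^*)+O(1)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\lfloor n^{-7}e^{\gamma_-}\rfloor\le M_{\V}^*(n,\epsilon,\delta)
\le n^{3/2}e^{\gamma_+}.
\end{equation}

\subsection{Achievability}\label{sec:ach}
Let $\ell=\ell_-$ and $M=\lfloor n^{-7}e^{\gamma_-}\rfloor$. For
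$\bx\in\cC_\ell$, the set
$\mathcal D_{\bx}\triangleq\{\imath_{\bx}>\gamma_-\}$ satisfies
$P_0\on(\mathcal D_{\bx})\le e^{-\gamma_-}$.

\emph{1) Reliability.} We choose $\bx_1,\ldots,\bx_M\in\cC_\ell$ in turn. At step
$w$, let $\cU\triangleq\bigcup_{j<w}\mathcal D_{\bx_j}$, so that
$P_0\on(\cU)\le n^{-7}$. The most likely value of $J$ is $\ell$, so
$\Pr\{J=\ell\}\ge1/(n+1)$. This and the Cauchy--Schwarz inequality give
\[
\frac1{|\cC_\ell|}\sum_{\bx\in\cC_\ell}P_{\bx}(\cU)
\le(n+1)P_p\on(\cU)
\le(n+1)\sqrt{\big(1+p^2\chi_2(P_1\|P_0)\big)^n\,P_0\on(\cU)}
\le n^{-2},
\]
where the last step uses $np^2=O(1)$. Call $\bx$ \emph{admissible} if
$P_{\bx}(\cU)\le1/n$. By Markov's inequality, all but a fraction $1/n$ of
$\cC_\ell$ is admissible. Let $\bx_w$ be any admissible word.

The decoder returns the least $w$ with $\by\in\mathcal D_{\bx_w}$, or $1$ if
there is none. By~\eqref{eq:rel-low}, message $w$ has error probability at most
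$P_{\bx_w}(\mathcal D_{\bx_w}^{\mathrm c})+P_{\bx_w}(\cU)\le\epsilon$.

\emph{2) Covertness.} Let the key index the $K=n!$ permutations of the
coordinates. The transmitter applies the permutation to $\bx_w$, and the receiver
undoes it before decoding. The channel is memoryless, so the error probabilities
are the same for every key. Averaged over the key, each codeword is uniform on
$\cC_\ell$. Hence $\widehat P=R_\ell$, and \eqref{eq:low} shows that the code is
covert. This proves the lower bound in~\eqref{eq:goal}.

\subsection{Converse}\label{sec:conv}
Consider any $(M,K,n,\epsilon,\delta)_{\V}$ code. Let $\ell=\ell_+$ and
$\cT=\cT_\ell$.

\emph{1) Many codewords are light.} We first show that
\begin{equation}\label{eq:mono}
Q_{\bx}(\cT)\ge R_\ell(\cT)\qquad\text{whenever $\bx$ has weight at least }\ell.
\end{equation}
At weight $\ell$ there is equality, because $\cT$ is invariant under
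permutations. By~\eqref{eq:flip}, changing a zero in position $i$ to a one adds
$\E_{Q_{\bx}}[A(Z_i)\mathbf 1_{\cT}(\mathbf Z)]$ to $Q_{\bx}(\cT)$. Given the
other coordinates, $\cT$ is an event of the form $\{A(Z_i)>a\}$. Since $A$ has
mean zero under $Q_0$, we have $\E_{Q_0}[A\mathbf 1\{A>a\}]\ge0$ for every $a$.
This proves~\eqref{eq:mono}.

Let $\theta$ be the fraction of pairs $(s,w)$ whose codeword has weight less than
$\ell$. By \eqref{eq:mono} and~\eqref{eq:high},
\[
\delta\ge\widehat P(\cT)-Q_0\on(\cT)
\ge(1-\theta)R_\ell(\cT)-Q_0\on(\cT)\ge\delta+n^{-1/2}-\theta.
\]
Thus $\theta\ge n^{-1/2}$. Fix a key $s$ under which at least $Mn^{-1/2}$
messages have such light codewords.

\emph{2) Counting the light codewords.} Append $\ell$ symbols to each of these
codewords so that its weight becomes exactly $\ell$, and let the decoder ignore
the extra outputs. The decoding sets
$\mathcal B_w\subseteq\mathcal Y^{n+\ell}$ are disjoint, and the padded word
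$\bx$ of message $w$ has $P_{\bx}(\mathcal B_w)\ge1-\epsilon$.
By~\eqref{eq:rel-high},
\[
P_0^{\otimes(n+\ell)}(\mathcal B_w)
\ge e^{-\gamma_+}P_{\bx}\big(\mathcal B_w\cap\{\imath_{\bx}\le\gamma_+\}\big)
\ge e^{-\gamma_+}/n.
\]
Summing over these messages gives $1\ge Mn^{-3/2}e^{-\gamma_+}$. This is the
upper bound in~\eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.

\section{Conclusion}\label{sec:conclusion}
To accuracy $O(n^{-1/2})$, the warden cannot tell a uniform constant-weight input
from an i.i.d.\ input of the same mean weight. This fact locates the largest
covert weight to within a constant, and classical coding arguments then give the
exact second-order term. We made no attempt to optimize the logarithmic terms
in~\eqref{eq:goal}, and finding the third-order term is a natural next question.

\appendices
\section{Proof of Remark~\ref{rem:key}}\label{app:key}
Keep $\ell$ and $M$ from Section~\ref{sec:ach}. Put
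$\tau\triangleq\ell D_Q+n^{3/8}$ and $K\triangleq\lceil n^2e^\tau/M\rceil$. Then
$\log K=\ell[D_Q-D_P]^++O(n^{3/8})$, and $K=1$ for large $n$ if $D_Q<D_P$.

Draw $MK$ independent uniform words $\bX_{sw}\in\cC_\ell$, and let
$\widetilde P$ be the average of the laws $Q_{\bX_{sw}}$. For each key $s$, run
the greedy construction of Section~\ref{sec:ach}. At step $w$, take $\bX_{sw}$ if
it is admissible, and otherwise take the lexicographically first admissible word.
The resulting code always has maximum error probability at most $\epsilon$. Since
$\bX_{sw}$ is independent of the earlier choices, it is replaced with probability
at most $1/n$. Hence $\E[\V(\widehat P,\widetilde P)]\le1/n$.

We bound $\V(\widetilde P,R_\ell)$ by the usual resolvability
argument~\cite{Hayashi,Bloch2016}. Write $Q_{\bx}=u_{\bx}+v_{\bx}$, where
$u_{\bx}$ is the restriction of $Q_{\bx}$ to $\{Q_{\bx}\le e^\tau Q_0\on\}$.
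Under $Q_{\bx}$, the variable $\log(Q_{\bx}/Q_0\on)$ is a sum of $\ell$ bounded
i.i.d.\ terms with mean $D_Q$. By Hoeffding's inequality, $v_{\bx}$ has total
mass $e^{-\Omega(n^{1/4})}$. For uniform $\bX\in\cC_\ell$ we also have
$\E[u_{\bX}(\bz)^2]\le e^\tau Q_0\on(\bz)R_\ell(\bz)$. Bounding the $v$-part by
its mass and the $u$-part by its standard deviation, and then using the
Cauchy--Schwarz inequality, we get
\[
\E[\V(\widetilde P,R_\ell)]
\le e^{-\Omega(n^{1/4})}
+\frac12\sum_{\bz}\sqrt{\frac{e^\tau Q_0\on(\bz)R_\ell(\bz)}{MK}}
\le e^{-\Omega(n^{1/4})}+\frac1{2n}\le\frac1n.
\]
Some realization therefore has $\V(\widehat P,R_\ell)\le2/n\le n^{-1/2}$, and it
is covert by~\eqref{eq:low}.

\section{Proof of Remark~\ref{rem:beta}}\label{app:beta}
Put $\Upsilon\triangleq Q^{-1}(\alpha)$, and redefine
$\ell^*\triangleq(\Upsilon-Q^{-1}(\alpha+\delta))\sqrt{n/\chi}$. For
$\ell\in[\ell^*/2,2\ell^*]$, let
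$t_\pm\triangleq\sigma(\Upsilon-\sigma/2)\pm c''n^{-1/2}$. If the constant $c''$
is large enough, \eqref{eq:tails} and Lemma~\ref{lem:main} give
\[
Q_0\on\{L>t_+\}\le\alpha\le Q_0\on\{L>t_-\},\qquad
R_\ell\{L>t_\pm\}=Q(\Upsilon-\sigma)+O(n^{-1/2}).
\]
By the Neyman--Pearson lemma, every $\cT$ with $Q_0\on(\cT)\le\alpha$ has
$Q_p\on(\cT)\le Q_p\on\{L>t_-\}$. By Lemma~\ref{lem:main}, it then has
$R_\ell(\cT)\le Q(\Upsilon-\sigma)+O(n^{-1/2})$.

The quantity $Q(\Upsilon-\sigma)$ equals $\alpha+\delta$ at $\ell=\ell^*$ and
increases in $\ell$ with slope $\Theta(n^{-1/2})$. Take
$\ell_\pm=\lfloor\ell^*\rfloor\pm c$ with $c$ large. At weight $\ell_-$, the
distribution $R_{\ell_-}$ meets the criterion, and so does the code of
Section~\ref{sec:ach}. At weight $\ell_+$, the test $\cT=\{L>t_+\}$ has
$Q_0\on(\cT)\le\alpha$ and $R_{\ell_+}(\cT)\ge\alpha+\delta+n^{-1/2}$. The proof
of~\eqref{eq:mono} applies to this test, so any code meeting the criterion has
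\[
\alpha+\delta\ge\widehat P(\cT)\ge\alpha+\delta+n^{-1/2}-\theta.
\]
Again $\theta\ge n^{-1/2}$, and step~2 of Section~\ref{sec:conv} applies
unchanged. The logarithm of the largest message size is thus
$F(\ell^*)+O(\log n)$.

\begin{thebibliography}{99}
\bibitem{Bash2013} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable
communication with low probability of detection on AWGN channels,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{Che2013} P.~H. Che, M.~Bakshi, and S.~Jaggi, ``Reliable deniable
communication: Hiding messages in noise,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{Bloch2016} M.~R. Bloch, ``Covert communication over noisy channels: A
resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{Wang2016} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of
communication with low probability of detection,'' \emph{IEEE Trans. Inf.
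Theory}, vol.~62, no.~6, 2016.
\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics
in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
\bibitem{BlochGuha2017} M.~R. Bloch and S.~Guha, ``Optimal covert communications
using pulse-position modulation,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for
covert communication over DMCs with variational distance constraints,''
arXiv:2609.24675, 2026.
\bibitem{Ehm} W.~Ehm, ``Binomial approximation to the Poisson binomial
distribution,'' \emph{Statist. Probab. Lett.}, vol.~11, 1991.
\bibitem{Roos2001} B.~Roos, ``Multinomial and Krawtchouk approximations to the
generalized multinomial distribution,'' \emph{Theory Probab. Appl.}, vol.~46,
pp.~103--117, 2001.
\bibitem{Roos2010} B.~Roos, ``Closeness of convolutions of probability
measures,'' \emph{Bernoulli}, vol.~16, no.~1, pp.~23--50, 2010.
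\bibitem{HNW} Y.~Han and J.~Niles-Weed, ``Approximate independence of permutation
mixtures,'' arXiv:2408.09341, 2024.
\bibitem{Feinstein} A.~Feinstein, ``A new basic theorem of information theory,''
\emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, 1954.
\bibitem{Ahlswede} R.~Ahlswede, ``Arbitrarily varying channels with states
sequence known to the sender,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~5,
1986.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in
the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
2010.
\bibitem{Shannon} C.~E. Shannon, ``Probability of error for optimal codes in a
Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, 1959.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\bibitem{Hayashi} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in
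channel resolvability and identification capacity and their application to the
wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\end{thebibliography}
\end{document}
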